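\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\SetKwFor{RepTimes}{repeat}{times}{end}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pmone}{\{\pm 1\}}
\newcommand{\E}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\corr}{\mathsf{corr}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\hat}{\widehat}
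\renewcommand{\tilde}{\widetilde}

\title{Junta Distance Approximation without Coordinate Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer, Tal, and Whitmeyer [CCC, 2021] proved that the distance from a function $f:\pmone^n\to\pmone$ to the class of $k$-juntas can be estimated to within $\eps$ using $2^{\tilde O(\sqrt{k/\eps})}$ queries. We give a short, self-contained proof of their theorem, with the better bound $2^{O(\sqrt{k}\log(1/\eps))}$. The proof has two steps:
\begin{enumerate}
\item After the variables are hashed into $\poly(k/\eps)$ buckets, no $k$ buckets predict $f$ noticeably better than the best $k$ variables do.
\item A single collection of queries, weighted by the coefficients of a Chebyshev polynomial, reveals how well every set of $k$ buckets predicts $f$.
\end{enumerate}
The resulting algorithm is non-adaptive. A short adaptive step brings its running time within the original bound as well. The earlier subexponential algorithms all rest on the coordinate oracles of De, Mossel, and Neeman [FOCS, 2019], which we do not need.
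\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester \cite{BLR90,GGR96} inspects a few values of a function and decides whether the function has a given property or is far from having it. We consider functions $f:\pmone^n\to\pmone$, with distance $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$ for uniform $x$. The main cost of an algorithm is the number of its queries to $f$. The algorithm is \emph{non-adaptive} if it chooses all of its queries before seeing any answer.

A function is a \emph{$k$-junta} if it is determined by at most $k$ of its variables. We write $\calJ_{n,k}$ for the class of Boolean $k$-juntas, and $\dist(f,\calJ_{n,k})$ for the distance from $f$ to the nearest one. Fischer, Kindler, Ron, Safra, and Samorodnitsky \cite{FKRSS04} showed that juntas can be tested with a number of queries independent of $n$. Blais \cite{Bla09} lowered this number to $O(k\log k+k/\eps)$.

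\subsection{Tolerant Junta Testing}

Tolerant testers, introduced by Parnas, Ron, and Rubinfeld \cite{PRR06}, must also accept functions that are merely close to the property.

\begin{definition}
Let $k\le k'$ and $0<c_\ell<c_u<1/2$. A \emph{$(k,k',c_\ell,c_u)$ tolerant junta tester} accepts when $\dist(f,\calJ_{n,k})\le c_\ell$ and rejects when $\dist(f,\calJ_{n,k'})\ge c_u$, in each case with probability at least $2/3$.
\end{definition}

For $k'=k$, it is enough to estimate $\dist(f,\calJ_{n,k})$ with additive error $\eps<(c_u-c_\ell)/2$.

Blais, Canonne, Eden, Levi, and Ron \cite{BCELR18} gave tolerant testers based on a random partition of the variables, which require a constant ratio between $c_u$ and $c_\ell$. De, Mossel, and Neeman \cite{DMN19} handled arbitrary gaps with $2^k\poly(k/\eps)$ queries. In place of a random partition they built \emph{coordinate oracles}, procedures that evaluate the influential variables of $f$ without locating them. The construction combines random restrictions, an operator from H{\aa}stad's dictatorship test, and a further dictatorship test to discard bad candidates.

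Three subexponential algorithms followed, each starting from these oracles. Iyer, Tal, and Whitmeyer \cite{ITW21} used $2^{\tilde O(\sqrt{k/\eps})}$ adaptive queries. They estimate normalized influences of sets through random restrictions, run a branching process, and then estimate low-degree Fourier coefficients. Nadimpalli and Patel \cite{NP24} used $\poly(k/\eps)\cdot 2^{\tilde O(\sqrt{k\log(1/\eps)})}$ non-adaptive queries. They build local mean estimators from the flat polynomials of \cite{KLS96} and evaluate them by high-order numerical differentiation of a ``hold-out'' noise operator. Theirs is the simplest earlier proof that we know. Chen, Patel, and Servedio \cite{CPS25} combined and extended both approaches to reach $2^{k^{1/3}\mathrm{polylog}(k,1/\eps)}$ adaptive queries.

As for lower bounds, non-adaptive algorithms need $2^{\Omega(\sqrt k)}$ queries for some constant $\eps$ \cite{CDLNS24}. The known adaptive lower bounds have the form $k^{\Omega(\log(1/\eps))}$ \cite{CP23,TY26}.

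\subsection{Our Results}

Our contribution is an elementary proof of the following theorem. Throughout, $k\ge1$ and $0<\eps\le1/2$.

\begin{theorem}\label{thm:main}
There is an algorithm that makes $2^{O(\sqrt k\log(1/\eps))}$ queries to $f:\pmone^n\to\pmone$ and, with probability at least $2/3$, outputs $\dist(f,\calJ_{n,k})$ to within $\pm\eps$. It can be made non-adaptive. Alternatively, it can be made to run adaptively in time $n\cdot2^{O(k\log(1/\eps))}$.
\end{theorem}

Since $\log(1/\eps)=O(1/\sqrt\eps)$, this contains the main theorem of \cite{ITW21} (their Theorem~1.2), including its running time of $\exp(O(k/\eps))$. The factor $n$, which is suppressed there, is the cost of writing down a query. We count arithmetic operations and random draws at unit cost.

The exponent in Theorem~\ref{thm:main} has no $\log k$ factor, so for small constant $\eps$ it matches the non-adaptive lower bound of \cite{CDLNS24} up to a constant. On the other hand, \cite{NP24} has a better dependence on $\eps$, and the adaptive algorithm of \cite{CPS25} has a better dependence on $k$.

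The query bound follows from Lemmas~\ref{lem:hash}, \ref{lem:poly} and~\ref{lem:estimate}. Beyond basic Fourier analysis, their proofs use only the inequalities of Markov and Hoeffding and the textbook formulas for Chebyshev polynomials. Lemma~\ref{lem:prune} adds the time bound. It also recovers, in a few lines, the second result of \cite{ITW21}, which yields a $(k,O(k/\eps^2),\gamma,\gamma+\eps)$ tolerant tester.

\begin{theorem}\label{thm:relaxed}
Let $k'=\lceil20k/\eps^2\rceil$. With $\poly(k/\eps)$ queries one can compute a number $\alpha$ such that, with probability at least $2/3$,
\[\dist(f,\calJ_{n,k'})-\eps\le\alpha\le\dist(f,\calJ_{n,k})+\eps.\]
\end{theorem}

\subsection{Structure of this Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} explains the ideas and where they come from. Section~\ref{sec:buckets} passes from variables to buckets and proves Theorem~\ref{thm:relaxed}. Section~\ref{sec:tester} constructs the estimator and proves Theorem~\ref{thm:main}.

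\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. We write $K\subseteq_q[m]$ for a random set that contains each element of $[m]$ independently with probability $q$.

\subsection{Probability}

\begin{fact}[Hoeffding]\label{fact:avg}
Let $\bar X$ be the average of $N$ independent copies of a random variable $X\in[0,M]$. Then $\Pr[|\bar X-\E X|>\eps]\le2\exp(-2N\eps^2/M^2)$.
\end{fact}

If we know only that $|X|\le M$, then $\bar X$ has variance at most $M^2/N$, and so
\begin{equation}\label{eq:var}
\E|\bar X-\E X|\le M/\sqrt N.
\end{equation}

\subsection{Boolean Functions}

We follow \cite{OD14}. Every $g:\pmone^n\to\mathbb R$ has an expansion $g=\sum_{S\subseteq[n]}\hat g(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. Norms are taken under the uniform distribution, so $\|g\|_1\le\|g\|_2$, and Parseval's identity reads $\|g\|_2^2=\sum_S\hat g(S)^2$. In particular $\sum_S\hat f(S)^2=1$ for Boolean $f$. For $T\subseteq[n]$, let
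\[f^{\subseteq T}(x)=\E_y[f(y)\mid y_T=x_T]=\sum_{S\subseteq T}\hat f(S)\chi_S(x),
\qquad\text{and let}\qquad
\corr_k(f)=\max_{|T|\le k}\|f^{\subseteq T}\|_1 .\]

\begin{claim}\label{claim:corr}
The quantity $\|f^{\subseteq T}\|_1$ is nondecreasing in $T$, and $\dist(f,\calJ_{n,k})=(1-\corr_k(f))/2$.
\end{claim}
\begin{proof}
If $g$ is Boolean and depends only on $T$, then $1-2\dist(f,g)=\E[fg]=\E[f^{\subseteq T}g]\le\|f^{\subseteq T}\|_1$, with equality when $g$ is the sign of $f^{\subseteq T}$. So $\|f^{\subseteq T}\|_1$ is the maximum of $1-2\dist(f,g)$ over such $g$, which gives both statements.
\end{proof}

\subsection{Buckets}

A map $h:[n]\to[m]$ splits the variables into \emph{buckets} $h^{-1}(1),\dots,h^{-1}(m)$. For $K\subseteq[m]$, write
\[f_K=f^{\subseteq h^{-1}(K)}=\sum_{S:\,h(S)\subseteq K}\hat f(S)\chi_S .\]
A sample $y\sim\calR_K(x)$ copies $x$ on the buckets in $K$ and is uniformly random elsewhere. Thus
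\begin{equation}\label{eq:resample}
\E_{y\sim\calR_K(x)}[\chi_S(y)]=\one[h(S)\subseteq K]\,\chi_S(x)
\qquad\text{and}\qquad
\E_{y\sim\calR_K(x)}[f(y)]=f_K(x).
\end{equation}

\subsection{Chebyshev Polynomials}

\begin{fact}[see, e.g., \cite{SV14}]\label{fact:cheb}
Let $C_0=1$, $C_1=z$, and $C_{d+1}=2zC_d-C_{d-1}$. Then $C_d$ has degree $d$, $|C_d(z)|\le1$ for $|z|\le1$, and $C_d(z)\ge\frac12(z+\sqrt{z^2-1})^d$ for $z\ge1$.
\end{fact}

By induction on the recurrence, the absolute values of the coefficients of $C_d$ sum to at most $3^d$.

\section{Overview of Techniques}\label{sec:overview}

\subsection{Techniques for Removing the Dependence on $n$}

We hash the variables at random and compare each set of $k$ buckets with the $k$ variables obtained by keeping the heaviest variable of each bucket. The two projections of $f$ are close in $L^2$, for all sets of buckets at once, because little weight collides under the hash. So it suffices to estimate $\|f_A\|_1$ for all $A\subseteq[m]$ with $|A|\le k$. Unlike the influential variables, the buckets are known to the algorithm, so no oracles are needed.

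Random partitions go back to \cite{FKRSS04}. The closest earlier statement is Blais's structural lemma \cite{Bla09}, which in the form used in \cite{BCELR18} preserves the distance to juntas up to a constant factor. (A note of Zhang \cite{Zha19} quotes an additive version and attributes it to \cite{Bla09}.) Our proof is short because it weighs variables by their \emph{normalized influences}, a quantity due to Talagrand \cite{Tal94} that was brought into testing by \cite{ITW21}. We use these weights only in the analysis.

\subsection{Techniques for Theorem~\ref{thm:main}}

Let $\rho=k/(k+1)$. Keep each bucket of $x$ with probability $\rho^j$ and resample the others. Any given set $A$ of $k$ buckets survives with probability $\rho^{jk}\ge e^{-j}$, so the same sample is useful for many sets $A$. Conditioned on the survival of $A$, the process applies $P^j$ to $f$, where $P$ is the operator that multiplies $\chi_S$ by $\rho^{|h(S)\setminus A|}$.

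The function $f_A$ is the component of $f$ on which $P$ has eigenvalue $1$, and all other eigenvalues lie in $[0,\rho]$. Powers of $P$ need about $k$ steps to isolate this component, at a cost of $2^{O(k)}$ samples. A Chebyshev polynomial in $P$ needs only degree about $\sqrt k$, at a cost of $2^{O(\sqrt k)}$.

Reusing random sets of buckets across all candidates is an idea of \cite{BCELR18}. The operator $P$ is the hold-out noise operator of \cite{NP24}, applied to buckets. That paper also first obtained the $\sqrt k$ from polynomial approximation, following \cite{LN90,KLS96}, and \cite{CPS25} designs a noise operator with a sharp spectral cutoff. Chebyshev acceleration is classical \cite{SV14}. Our simplification is to take the polynomial in $P$ itself, whereas \cite{NP24} takes a polynomial in the Fourier level. Powers of $P$ can be sampled directly, so there are no derivatives to approximate. The eigenvalues of $P$ lie in $[0,1]$, so there are no Fourier tails to control.

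To save time, we first prune the buckets by the sampling strategy of \cite{ITW21}. We implement it by estimating Fourier weights of prefixes, in the spirit of \cite{GL89}.

\section{Finding a Small Set of Buckets}\label{sec:buckets}

\subsection{From Variables to Buckets}

Fix a set $T^*$ of at most $k$ variables that attains $\corr_k(f)$, and let $A^*=h(T^*)$. For every $h$, Claim~\ref{claim:corr} gives
\begin{equation}\label{eq:complete}
|A^*|\le k\qquad\text{and}\qquad\|f_{A^*}\|_1\ge\corr_k(f).
\end{equation}
For a random $h$, no set of $k$ buckets does much better.

\begin{lemma}\label{lem:hash}
Let $m=\lceil40k^4/\eps^4\rceil$ and let $h:[n]\to[m]$ be uniformly random. With probability at least $0.9$, every $A\subseteq[m]$ with $|A|\le k$ satisfies $\|f_A\|_1\le\corr_k(f)+\eps$.
\end{lemma}

\begin{proof}
Give variable $i$ the weight $w_i=\sum_{S\ni i}\hat f(S)^2/|S|$, so that $\sum_iw_i=\sum_{S\neq\emptyset}\hat f(S)^2\le1$. Let
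\[Y=\sum_{i\ne j:\ h(i)=h(j)}w_iw_j ,\]
summed over ordered pairs. Then $\E Y\le1/m$, so by Markov's inequality $Y\le\eps^4/(4k^4)$ with probability at least $0.9$. Assume that this holds.

In each nonempty bucket, choose a variable of largest weight as the \emph{leader}. Fix a bucket, and let $r$ be the total weight of its non-leaders. For each $i$ in the bucket, the other members have total weight at least $r$. Hence $Y\ge\sum_{i\text{ in the bucket}}w_i\,r\ge r^2$. So the non-leaders of every bucket weigh at most $\sqrt Y$ in total.

Now let $|A|\le k$, let $U=h^{-1}(A)$, and let $T\subseteq U$ be the set of leaders in $U$, so $|T|\le k$. If $S\not\subseteq T$, then $|S|\le k+|S\setminus T|\le2k|S\setminus T|$. Therefore
\[\|f_A-f^{\subseteq T}\|_2^2=\sum_{S\subseteq U,\ S\not\subseteq T}\hat f(S)^2
\le2k\sum_{\emptyset\ne S\subseteq U}\frac{|S\setminus T|}{|S|}\hat f(S)^2
\le2k\sum_{i\in U\setminus T}w_i\le2k^2\sqrt Y\le\eps^2 .\]
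It follows that $\|f_A\|_1\le\|f^{\subseteq T}\|_1+\eps\le\corr_k(f)+\eps$.
\end{proof}

\subsection{Reducing the Number of Buckets}

This subsection is needed only for the running time and for Theorem~\ref{thm:relaxed}. A reader interested in the query bound of Theorem~\ref{thm:main} may go directly to Section~\ref{sec:tester}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwInput{$f$, a map $h:[n]\to[m]$, and parameters $k,\eps$.}
\KwOutput{A set $B\subseteq[m]$ of size at most $t=\lceil20k/\eps^2\rceil$.}
Let $B=\emptyset$.\;
\RepTimes{$t$}{
For each $b\in[m]$, let $\tilde W_b$ be the average of $(mt)^2$ independent samples of $f(x)f(y)$, where $x$ is uniform and $y\sim\calR_{B\cup[b]}(x)$. (Note that $\tilde W_m=1$.)\;
Draw $u\in[0,1]$ uniformly, and add to $B$ the least $b$ with $\tilde W_b\ge u$.\;
}
\Return{$B$}
\caption{Pruning the buckets}\label{alg:prune}
\end{algorithm}

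\begin{lemma}\label{lem:prune}
Fix $h$ and a set $A\subseteq[m]$ with $|A|\le k$. Algorithm~\ref{alg:prune} makes $2(mt)^3$ queries, and with probability at least $0.9$ its output satisfies $\|f_A-f_{A\cap B}\|_2\le\eps$.
\end{lemma}

\begin{proof}
Let $\calS$ be a random set with $\Pr[\calS=S]=\hat f(S)^2$. The quantity
\[D(B)=\|f_A-f_{A\cap B}\|_2^2=\Pr[h(\calS)\subseteq A\text{ and }h(\calS)\not\subseteq B]\]
never increases as $B$ grows. Consider a round that begins with the set $B$. By \eqref{eq:resample}, $\tilde W_b$ has mean
\[W_b=\E[f\cdot f_{B\cup[b]}]=\Pr[h(\calS)\subseteq B\cup[b]].\]
If the round used the exact values $W_b$, its choice would be distributed as the least $b\in[m]$ with $h(\calS)\subseteq B\cup[b]$. On the event defining $D(B)$, that $b$ is $\max(h(\calS)\setminus B)$, which lies in $A\setminus B$.

Using $\tilde W_b$ changes the choice only if $u$ falls between $W_b$ and $\tilde W_b$ for some $b$. By \eqref{eq:var}, this has probability at most $\sum_b\E|\tilde W_b-W_b|\le1/t$. So the round adds a new element of $A$ with probability at least $D(B)-1/t$.

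At most $k$ rounds can add a new element of $A$. Summing over the $t$ rounds and using monotonicity, the final set $B$ satisfies $k\ge t\,\E[D(B)]-1$. Thus $\E[D(B)]\le(k+1)/t\le\eps^2/10$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Draw $h$ as in Lemma~\ref{lem:hash} with $k'$ in place of $k$. Run Algorithm~\ref{alg:prune} with parameter $k$, so that $|B|\le k'$. By \eqref{eq:complete}, Lemma~\ref{lem:prune} for $A^*$, Claim~\ref{claim:corr} and Lemma~\ref{lem:hash}, with probability at least $0.8$,
\[\corr_k(f)-\eps\le\|f_{A^*\cap B}\|_1\le\|f_B\|_1\le\corr_{k'}(f)+\eps .\]
Draw $N=\lceil400/\eps^2\rceil$ uniform points $x$. At each, average $f$ over $N$ samples from $\calR_B(x)$, and let $c$ be the mean of the absolute values of these averages. Applying \eqref{eq:var} twice gives $\E\big|c-\|f_B\|_1\big|\le2/\sqrt N\le\eps/10$. So $c$ is within $\eps$ of $\|f_B\|_1$ with probability at least $0.9$. Output $\alpha=(1-c)/2$ and apply Claim~\ref{claim:corr}.
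\end{proof}

\section{A $2^{O(\sqrt k)}$-query Tolerant Junta Tester}\label{sec:tester}

Throughout this section, let
\[\rho=\frac{k}{k+1},\qquad d=\big\lceil\sqrt k\,\log_2(2/\eps)\big\rceil,\qquad M=12^d .\]

\subsection{The Polynomial}

\begin{lemma}\label{lem:poly}
The polynomial $p(z)=C_d(z/\rho)/C_d(1/\rho)=\sum_{j=0}^da_jz^j$ satisfies
\[p(1)=1,\qquad|p(z)|\le\eps\ \text{ for }z\in[0,\rho],\qquad\sum_{j=0}^d|a_j|\,\rho^{-jk}\le M .\]
\end{lemma}

\begin{proof}
The first property is immediate. By Fact~\ref{fact:cheb} at $1/\rho=1+1/k$, and since $(1+1/\sqrt k)^{\sqrt k}\ge2$,
\[C_d(1/\rho)\ge\tfrac12\big(1+1/\sqrt k\big)^d\ge2^{d/\sqrt k-1}\ge1/\eps .\]
As $|C_d(z/\rho)|\le1$ on $[0,\rho]$, the second property follows. Finally, if $\gamma_j$ are the coefficients of $C_d$, then $|a_j|\le|\gamma_j|\rho^{-j}$. Since $\rho^{-(k+1)}=(1+1/k)^{k+1}\le4$, we get $\sum_j|a_j|\rho^{-jk}\le4^d\sum_j|\gamma_j|\le12^d$.
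\end{proof}

\subsection{Estimating All Correlations at Once}

Fix $h:[n]\to[m]$. A \emph{trial at $x$} makes $d+1$ queries. For each $j=0,\dots,d$, it draws $K_j\subseteq_{\rho^j}[m]$, draws $y_j\sim\calR_{K_j}(x)$, and queries $f(y_j)$. For every $A\subseteq[m]$ with $|A|\le k$, the trial determines the number
\[Z_A=\sum_{j=0}^da_j\,\rho^{-j|A|}\,\one[A\subseteq K_j]\,f(y_j).\]
The queries depend neither on $A$ nor on earlier answers, and $|Z_A|\le M$ by Lemma~\ref{lem:poly}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwInput{$f$, a map $h:[n]\to[m]$, and parameters $k,\eps$.}
\KwOutput{For any requested $A\subseteq[m]$ with $|A|\le k$, an estimate $\tilde c_A$ of $\|f_A\|_1$.}
Let $N=\lceil M^2\eps^{-2}\ln(20(m+1)^k)\rceil$.\;
Draw $x_1,\dots,x_N\in\pmone^n$ uniformly, and run $N$ independent trials at each $x_r$.\;
Given $A$, let $\bar Z_{A,r}$ be the average of $Z_A$ over the trials at $x_r$.\;
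\Return{$\tilde c_A=\frac1N\sum_{r=1}^N|\bar Z_{A,r}|$}
\caption{Estimating the correlations}\label{alg:estimate}
\end{algorithm}

\begin{lemma}\label{lem:estimate}
With probability at least $0.9$, every $A\subseteq[m]$ with $|A|\le k$ satisfies $\big|\tilde c_A-\|f_A\|_1\big|\le3\eps$.
\end{lemma}

\begin{proof}
Fix $A$, and let $g(x)$ be the expectation of $Z_A$ in a trial at $x$. By \eqref{eq:resample},
\[\E\big[\one[A\subseteq K_j]\,\chi_S(y_j)\big]=\Pr[A\cup h(S)\subseteq K_j]\,\chi_S(x)=\rho^{j|A|}\rho^{j|h(S)\setminus A|}\chi_S(x).\]
Multiplying by $a_j\rho^{-j|A|}\hat f(S)$ and summing over $j$ and $S$ gives
\[g=\sum_Sp\big(\rho^{|h(S)\setminus A|}\big)\,\hat f(S)\,\chi_S .\]
By Lemma~\ref{lem:poly}, the multiplier is $1$ when $h(S)\subseteq A$, and is at most $\eps$ in absolute value otherwise. So $\|g-f_A\|_1\le\|g-f_A\|_2\le\eps$ by Parseval's identity.

Given $x_r$, the variable $\bar Z_{A,r}$ averages $N$ independent copies of $Z_A$. By \eqref{eq:var}, $\E|\bar Z_{A,r}-g(x_r)|\le M/\sqrt N\le\eps$. Hence
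\[\Big|\E|\bar Z_{A,r}|-\|f_A\|_1\Big|\le\E|\bar Z_{A,r}-g(x_r)|+\|g-f_A\|_1\le2\eps .\]
The variables $|\bar Z_{A,1}|,\dots,|\bar Z_{A,N}|$ are independent, identically distributed, and lie in $[0,M]$. By Fact~\ref{fact:avg}, their average $\tilde c_A$ is within $\eps$ of its mean except with probability at most $0.1/(m+1)^k$. A union bound over the at most $(m+1)^k$ sets $A$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We achieve error $2\eps$, and the theorem follows on replacing $\eps$ by $\eps/2$. The algorithm is as follows.
\begin{enumerate}
\item Draw $h:[n]\to[m]$ uniformly, with $m=\lceil40k^4/\eps^4\rceil$.
\item In the non-adaptive version, let $B=[m]$. In the faster version, obtain $B$ from Algorithm~\ref{alg:prune}.
\item Run Algorithm~\ref{alg:estimate}, let $c=\max\{\tilde c_A:A\subseteq B,\ |A|\le k\}$, and output $(1-c)/2$.
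\end{enumerate}

\emph{Correctness.} With probability at least $0.7$, the conclusions of Lemma~\ref{lem:hash}, Lemma~\ref{lem:prune} for $A^*$, and Lemma~\ref{lem:estimate} all hold. (The second is trivial when $B=[m]$.) Then every $A$ with $|A|\le k$ has $\tilde c_A\le\|f_A\|_1+3\eps\le\corr_k(f)+4\eps$. In the other direction, by \eqref{eq:complete},
\[c\ge\tilde c_{A^*\cap B}\ge\|f_{A^*\cap B}\|_1-3\eps\ge\|f_{A^*}\|_1-4\eps\ge\corr_k(f)-4\eps .\]
By Claim~\ref{claim:corr}, the output is within $2\eps$ of $\dist(f,\calJ_{n,k})$.

\emph{Queries.} Step~2 makes at most $\poly(k/\eps)$ queries. Step~3 makes
\[Q=(d+1)N^2=12^{4d}\,\poly(k/\eps)=2^{O(\sqrt k\log(1/\eps))}\]
queries, all non-adaptively.

\emph{Time.} Each query takes time $O(n+m)$ to generate, and each $\tilde c_A$ takes time $Q\cdot\poly(k/\eps)$ to compute. In the faster version $|B|\le t\le21k/\eps^2$, so Step~3 examines at most $(et/k)^k=2^{O(k\log(1/\eps))}$ sets. The total is $n\cdot2^{O(k\log(1/\eps))}$.
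\end{proof}

\section{Conclusions and Open Problems}

A random partition suffices for additive approximation of the distance to $k$-juntas, and the exponent $\sqrt k$ is the usual quadratic speedup for an operator with spectral gap about $1/k$. We have not optimized the dependence on $\eps$. Lemma~\ref{lem:estimate} needs $p$ to be small only at the points $\rho,\rho^2,\dots$, which leaves room for a better polynomial.

Can buckets and polynomials in the noise operator also give a short proof of the $2^{\tilde O(k^{1/3})}$ bound of \cite{CPS25}? The larger question of the true adaptive query complexity remains open. For constant $\eps$, we know of no superpolynomial lower bound.

\end{document}
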